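# Exact and asymptotic dualities between preferential attachment and static hyperbolic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti, Cortelezzi and Mamino related preferential attachment on a sphere to static networks on a hyperbolic space. Their duality rests on a mean-field approximation, is inaccurate for young nodes, and covers only networks without clustering. We prove that preferential attachment with any connection function has exactly the same law, at every size, as a network whose links are independent given its hidden variables. We deduce that all but a vanishing fraction of its links coincide with those of a static hyperbolic network with Gamma-distributed marks. This holds in the whole range of the original duality, at its non-integrable endpoint, and for every initial attractiveness. In the limit of large mean degree, we also show that preferential attachment on an expanding sphere is dual to ordinary hyperbolic networks with finite clustering.

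## Introduction

Power-law degree distributions are commonly explained either by growth with preferential attachment [1] or by a static hyperbolic geometry [2,3]. Preferential attachment can itself be placed in space, by multiplying the degree of each node by a function of its distance from the newcomer [4]. Rigorous results for these models include degree distributions [5–7], triangle counts [8], and local limits on finite spaces [9].

Several works connect growing and static models. Birth times can be treated as hidden variables [10], and growth in hyperbolic space produces an effective preferential attachment [11]. Equivalences are known when growth is driven by hidden variables or expected degrees instead of actual degrees [12,13]. Similarly, the clustered model of Jacob and Mörters [14] has a simplified version in which age replaces degree [15]. For actual degrees, the closest result is the Pólya urn representation of Berger, Borgs, Chayes and Saberi [16], extended in [17,18]. It is exact, but it relies on exchangeability, which a connection function destroys.

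Ferretti, Cortelezzi and Mamino [19] argued that preferential attachment on $S^D$, with connection function $(1-\cos\vartheta)^{-\gamma}$ and $\gamma<D/2$, is equivalent to a static network on $\mathbb H^{D+1}$. They replaced degrees by their means, and their simulations show discrepancies at small degree. They asked for extensions to variants of the Barabási–Albert model and to finite clustering, and suggested expanding spaces as a candidate.

Here we first find a static representation that is exact at every size. We then show that it reduces to a hyperbolic network for $\gamma\le D/2$, in a strong sense: the two networks can be built together so that almost all their links are identical. This requires a change in the static model, since the statement is false for the model of [19]. Finally, we obtain a duality with finite clustering, in the limit of large mean degree.

## Preferential attachment networks as marked hyperbolic networks

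The two sides of the duality are the growing network (PA) and a marked hyperbolic network (MH):

| *Preferential attachment* | *Marked hyperbolic network* |
|---|---|
| Nodes arrive one at a time on $S^D$ | All nodes are placed independently in $\mathbb H^{D+1}$ |
| Each starts with attractiveness $a$ | Each has a mark $W\sim\mathrm{Gamma}(a)$ |
| Each sends $m$ links to older nodes | Each sends $m$ links to nodes of smaller radius |
| Targets depend on current degree and angle | Targets are independent, with weight $We^{-\gamma d}$ |

We pass from one to the other through an exact static model (SE) and a static model with explicit weights (SW).

For two networks on the same nodes, $\mathrm{dist}$ is the number of links that must be added or removed to turn one into the other. A bound on $\mathbb E\,\mathrm{dist}$ means that some joint construction of the two models satisfies it. Gamma variables have unit scale, and $\langle g\rangle$ is the uniform average of $g(\vartheta)$ over the sphere.

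### (PA) Growing networks on $S^D$

Fix an integer $m\ge1$ and a real number $a>0$. Nodes $1,\dots,N$ have independent uniform positions on $S^D$, with angular distances $\vartheta_{tj}$. Each node $t\ge2$ sends $m$ links, one after another. A link goes to $j<t$ with probability

$$\frac{(a+q_j)f_{tj}}{\sum_{l<t}(a+q_l)f_{tl}},\qquad f_{tj}=f_t(\vartheta_{tj}),\tag{1}$$

where $q_j$ is the number of links received by $j$ so far. As in the sequential model of [16], $q_j$ is updated after each link and multiple links are counted. The functions $f_t$ are positive and finite for $\vartheta>0$. We write

$$c=m+a,\qquad \sigma=m/c .$$

Attachment proportional to degree, as in [19], is the case $a=m$, or $\sigma=1/2$.

### (SE) An exact static dual

Give each node $t$, besides its position, a mark $W_t\sim\mathrm{Gamma}(a)$ and standard exponential variables $\xi_{t,1},\dots,\xi_{t,m}$. All these hidden variables are independent.

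They determine a set of weights before any link is drawn. Let $w_t(t)=W_t$. For $t\ge2$, let $T_{t,i}$ be the unique solution of

$$\sum_{j<t}w_j(t-1)\left(e^{T_{t,i}f_{tj}}-1\right)=\xi_{t,1}+\dots+\xi_{t,i}.\tag{2}$$

Put $T_t=T_{t,m}$ and $w_j(t)=w_j(t-1)e^{T_tf_{tj}}$ for $j<t$. Now draw all links independently, sending link $i$ of node $t$ to $j<t$ with probability proportional to

$$w_j(t-1)\,e^{T_{t,i}f_{tj}}f_{tj}.\tag{3}$$

**Theorem 1.** *For all $N,m,a$ and all connection functions, SE and PA have the same law given the positions. Given the positions and the network, the weights $w_j(N)$ are independent with laws $\mathrm{Gamma}(a+q_j)$.*

The construction is suggested by Kendall's description of a Yule process as a mixed Poisson process [20], and by its use for reinforced random walks by Sabot and Tarrès [21]. It can be verified directly.

*Proof.* Fix the positions and reveal the links in order. Suppose that, given the earlier targets, the current weights $w_l$ are independent $\mathrm{Gamma}(a_l)$ variables, with $a_l=a+q_l$. This holds initially and is preserved when a node is added.

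Abbreviate $f_l=f_{tl}$. The next link uses the weights $w'_l=w_le^{\tau f_l}$, where $\tau$ is fixed by $\sum_l(w'_l-w_l)=\xi$ and $\xi$ is a fresh exponential variable. The Jacobian $d\xi/d\tau=\sum_lw'_lf_l$ cancels the normalisation of (3). The joint law of the weights, of $\tau$ and of the target $j$ is therefore

$$e^{-\xi}w'_jf_j\,d\tau\prod_l\frac{w_l^{a_l-1}e^{-w_l}}{\Gamma(a_l)}dw_l
=a_jf_j\,e^{-\tau\sum_la_lf_l}\,d\tau\prod_l\frac{(w'_l)^{a'_l-1}e^{-w'_l}}{\Gamma(a'_l)}dw'_l,$$

with $a'_l=a_l+\delta_{lj}$. Integrating over $\tau$ shows that the target has law (1). It also shows that, given the target, the new weights are independent $\mathrm{Gamma}(a'_l)$ variables. This closes the induction. ∎

For constant $f_t$, each step rescales all existing weights by a common factor, and one recovers the representation of [16].

### (SW) Static networks with explicit weights

The weights in SE depend on the hidden variables of many nodes. We now replace them by

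$$\bar w_j(t)=W_j(t/j)^\sigma .$$

In the resulting model SW, each link of $t$ independently chooses $j<t$ with probability proportional to $W_jj^{-\sigma}f_{tj}$.

Multiplying $f_t$ by a constant changes none of the models. Choose this constant and a cutoff $M_t$ so that $\hat f_t=f_t\mathbf 1\{f_t\le M_t\}$ has $\langle\hat f_t\rangle=1$. Set $\varepsilon_1=1$ and

$$\varepsilon_t=\min\Big\{1,\ \frac{M_t}{t}+t\,\big\langle\mathbf 1\{f_t>M_t\}\big\rangle\Big\},\qquad
\eta_t=\varepsilon_t^{(1-\sigma)/2},\qquad
\Delta_t=\frac1t\sum_{s\le t}\Big(\frac ts\Big)^{\sigma}\eta_s .$$

Since $M_t\ge1$, we have $\varepsilon_t\ge1/t$.

**Theorem 2.** *There is a constant $C$, depending only on $\sigma$, such that*

$$\mathbb E\,\mathrm{dist}(\mathrm{PA},\mathrm{SW})\le C\,mN\,\Delta_N^{1/2}.$$

On finite spaces, the denominator of (1) has been controlled with a Lyapunov function [6]. We use instead the relative entropy between $\bar w$ and $w$. Its advantage is that the only sums that need to concentrate have independent terms.

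*Proof.* By Theorem 1 we may work with SE.

*Step 1: the static normalisation.* Let $H_t=\sum_{j\le t}j^{-\sigma}$ and

$$Y_t=\sum_{j<t}\frac{j^{-\sigma}}{H_{t-1}}\,\frac{W_j\hat f_{tj}}{a}.$$

By rotational invariance, the variables $W_j\hat f_{tj}/a$ for $j<t$ are independent. They have mean one and second moment at most $(1+1/a)M_t\le CM_t$.

Suppose $\varepsilon_t<1$. The coefficients with $j\le\varepsilon_tt$ sum to at most $C\varepsilon_t^{1-\sigma}$. Each other coefficient is at most $C\varepsilon_t^{-\sigma}/t$, so the remaining terms have total variance at most $C\varepsilon_t^{1-\sigma}$.

Let $B_t$ be the event that $f_{tj}\le M_t$ for all $j<t$. It fails with probability at most $\varepsilon_t$. Setting $V_t=\mathbf 1_{B_t}\min(1,Y_t)$, we obtain

$$\mathbb E|Y_t-1|\le C\eta_t,\qquad \mathbb E(1-V_t)\le C\eta_t.\tag{4}$$

These bounds are trivial when $\varepsilon_t=1$.

*Step 2: a lower bound on $T_t$.* Let $G_t=\sum_i\xi_{t,i}$. Equation (2) gives the sum rule

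$$\sum_{j\le t}w_j(t)=\sum_{j\le t}W_j+\sum_{s=2}^tG_s,\qquad\text{so}\qquad \mathbb E\sum_{j\le t}w_j(t)\le ct.\tag{5}$$

Since $1-e^{-x}\le x$, on $B_t$ we have

$$G_t\le T_t\sum_{j<t}w_j(t)f_{tj}\le T_tZ_t,\qquad Z_t=\sum_{j<t}w_j(t-1)\hat f_{tj}+M_tG_t.$$

The inequality $1/Z\ge2/(ct)-Z/(ct)^2$ then gives

$$T_tY_t\ge\frac{V_tG_t}{Z_t}\ge\frac{2V_tG_t}{ct}-\frac{G_tZ_t}{(ct)^2}.$$

The variable $G_t$, the position of node $t$ and the hidden variables of earlier nodes are independent. Hence $\mathbb E\,V_tG_t=m\,\mathbb EV_t$ and $\mathbb E\,G_tZ_t\le mct+m(m+1)M_t$. Using (4) and $T_tY_t\ge0$, we find

$$\mathbb E\,T_tY_t\ge\frac\sigma t\,(1-C\eta_t)_+ .\tag{6}$$

*Step 3: relative entropy.* With all weights taken at time $t$, define

$$K_t=\sum_{j\le t}\Big(\bar w_j\log\frac{\bar w_j}{w_j}-\bar w_j+w_j\Big).$$

Substituting $\log(w_j/W_j)=\sum_{s=j+1}^tT_sf_{sj}$ gives

$$K_t=\sum_{j\le t}w_j+\sum_{j\le t}\bar w_j\Big(\sigma\log\frac tj-1\Big)-t^\sigma\sum_{s=2}^tT_s\sum_{j<s}W_jj^{-\sigma}f_{sj}.\tag{7}$$

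The first sum has mean at most $ct$. The function $u^{-\sigma}(\sigma\log(1/u)-1)$ decreases on $(0,1]$, so the second sum has mean at most

$$at\int_0^1u^{-\sigma}\Big(\sigma\log\frac1u-1\Big)du=\frac{mt}{1-\sigma}-ct .$$

In the subtracted term, the inner sum is at least $aH_{s-1}Y_s$, and $aH_{s-1}\ge c(s^{1-\sigma}-1)$. By (6), this term has mean at least

$$mt^\sigma\sum_{s\le t}(s^{-\sigma}-s^{-1})(1-C\eta_s)_+\ \ge\ \frac{mt}{1-\sigma}-Cmt\Delta_t .$$

Here we used $s^{-1}\le s^{-\sigma}\eta_s$, $\eta_1=1$ and $\sum_{s\le t}s^{-\sigma}\ge(t^{1-\sigma}-1)/(1-\sigma)$. The leading terms in (7) cancel, leaving $\mathbb EK_t\le Cmt\Delta_t$.

Each summand of $K_t$ is at least $(\sqrt{\bar w_j}-\sqrt{w_j})^2$, and both sets of weights have mean total at most $ct$. The Cauchy–Schwarz inequality yields

$$\mathbb E\sum_{j\le t}|w_j(t)-\bar w_j(t)|\le(4ct\,\mathbb EK_t)^{1/2}\le Cmt\Delta_t^{1/2}.\tag{8}$$

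*Step 4: matching the links.* Two distributions proportional to nonnegative vectors $y$ and $y'$ can be sampled together so that the outcomes differ with probability at most

$$\sum_j|y_j-y'_j|\Big/\sum_jy'_j.\tag{9}$$

Given the hidden variables, do this independently for each link. For a link of node $t+1$, take $y$ from (3) and $y'_j=\bar w_j(t)f_{t+1,j}$. When $V_{t+1}\ge1/2$, the denominator of (9) is at least $at/2$, and the numerator is at most

$$\sum_{j\le t}|w_j(t)-\bar w_j(t)|\,\hat f_{t+1,j}+M_{t+1}G_{t+1}.$$

Average over the position of node $t+1$ and apply (4) and (8). The two targets differ with probability at most $C(\eta_{t+1}+\Delta_t^{1/2})$.

Finally, $\sum_{t\le N}\eta_t\le N\Delta_N$, $\sum_{t\le N}\Delta_t\le N\Delta_N/\sigma$ and $\Delta_N\le1/(1-\sigma)$. Summing over links and using Cauchy–Schwarz proves the theorem. ∎

### (MH) Marked networks on hyperbolic spaces

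Place $N$ independent nodes in a ball of radius $R$ in $\mathbb H^{D+1}$, with curvature $-1$. Directions are uniform and the radial density is proportional to $e^{D\alpha r}$. Number the nodes by increasing radius and give them independent $\mathrm{Gamma}(a)$ marks $W_j$.

Each node $t\ge2$ sends $m$ independent links to nodes $j<t$, with probabilities proportional to $W_je^{-\gamma d_{tj}}$. Here $d_{tj}$ is the exact hyperbolic distance.

**Theorem 3.** *Fix $D,m,a$, and let $f_t(\vartheta)=(1-\cos\vartheta)^{-\gamma}$ with $0<\gamma\le D/2$. Suppose that*

$$\gamma=\sigma D\alpha,\qquad R\ge\frac{\log N}{D\min(\alpha,1)} .$$

*Then there are constants $C,\kappa>0$, independent of $N$ and $R$, such that*

$$\mathbb E\,\mathrm{dist}(\mathrm{PA},\mathrm{MH})\le
\begin{cases}CN^{1-\kappa},&\gamma<D/2,\\[2pt] CN(\log N)^{-(1-\sigma)/8},&\gamma=D/2.\end{cases}$$

*Moreover, for every fixed $k$, the expected number of nodes whose $k$-step neighbourhoods differ in the two networks is $o(N)$.*

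For $\sigma=1/2$ and curvature $-\zeta^2$, rescaling the metric turns the first condition into the relation $\gamma=D\alpha/2\zeta$ of [19]. The second condition includes both choices of radius used there.

*Proof.* We first compare PA with SW. Put $\beta=2\gamma/D$, and choose the cutoff that removes angles below $\vartheta_t$, as follows.

- If $\beta<1$, take $\vartheta_t^D=t^{-2/(1+\beta)}$. Then $M_t\le C\vartheta_t^{-D\beta}$ and $\varepsilon_t\le Ct^{-(1-\beta)/(1+\beta)}$.
- If $\beta=1$, take $\vartheta_t^D=1/(t\sqrt{\log t})$. The truncated function has integral of order $\log t$ before normalisation, so $\varepsilon_t\le C(\log t)^{-1/2}$.

In both cases Theorem 2 gives a bound of the stated form.

Next we compare SW with MH. For radii $r'\le r$, write $h=\sin(\vartheta/2)$ and $Q=e^{r+r'}h^2$. The law of cosines reads

$$\cosh d=h^2\cosh(r+r')+(1-h^2)\cosh(r-r').$$

It implies $Q\le2\cosh d\le Q+2e^{r-r'}$, and hence

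$$e^d\ge Q/2,\qquad |e^d-Q|\le2e^{r-r'}.\tag{10}$$

Let $U_j=e^{D\alpha(r_j-R)}$. For $j<t$ we obtain

$$e^{-\gamma d_{tj}}=e^{-2\gamma R}(U_tU_j)^{-\sigma}h_{tj}^{-2\gamma}\,\psi_{tj},\qquad
\psi_{tj}\le2^\gamma,\quad|\psi_{tj}-1|\le C\Big(\frac{e^{-r_j}}{\vartheta_{tj}}\Big)^b,\tag{11}$$

for any $b\in(0,1]$. Choose $b$ so that $p=b/(D\alpha)<1-\sigma$. If $\beta<1$, require also $b<D-2\gamma$.

The $U_j$ are order statistics of uniform variables on $[e^{-D\alpha R},1]$, and $e^{-D\alpha R}\le1/N$. Thus $U_j$ lies between a $\mathrm{Beta}(j,N+1-j)$ variable and that variable plus $1/N$. For $X_j=NU_j/j$, the Beta moments give

$$\mathbb EX_j^{-p}\le C,\qquad\mathbb E|X_j^{-\sigma}-1|\le Cj^{-1/2}.$$

By (11), the MH weights for node $t$ are proportional to its SW weights multiplied by $X_j^{-\sigma}\psi_{tj}$. The radii are independent of the directions and marks. Apply (9) on the event $V_t\ge1/2$, and write $I_t=\langle\hat f_t\,\vartheta^{-b}\rangle$. A link of $t$ differs between the two models with probability at most

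$$C\eta_t+\frac C{H_{t-1}}\sum_{j<t}j^{-\sigma}\Big[j^{-1/2}+I_te^{-bR}(N/j)^p\Big]\le C\eta_t+CI_tN^{-b/D}(N/t)^p .$$

We have $I_t\le C$ for $\beta<1$, and $I_t\le C\vartheta_t^{-b}/\log t\le CN^{b/D}(\log N)^{-1/2}$ for $\beta=1$. Summing over $t$ proves the bound on the distance.

For the last assertion, Theorem 1 identifies $a+q_j$ with a conditional mean of $w_j(N)$. Jensen's inequality and (8) give

$$\frac1N\,\mathbb E\sum_j(a+q_j-L)_+\le\int_0^1\mathbb E(Wu^{-\sigma}-L)_+\,du+o(1).$$

The integral tends to zero as $L\to\infty$. Consequently, any random set of expected size $o(N)$ has $o(N)$ expected neighbours in PA. Apply this $k$ times, starting from the endpoints of the unmatched links. Every node outside the resulting set has the same $k$-step neighbourhood in both networks. ∎

The duality therefore covers young nodes too. In particular, the two models have asymptotically the same fraction of nodes of each degree, and the same distribution of degrees at the two ends of a link.

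No model with independent identically distributed hidden variables and independent pairwise connections can achieve this at fixed $m$. To be at expected distance $o(N)$ from PA, it would need mean degree $2m+o(1)$. Given its own hidden variable, a node is isolated with probability $(1-\pi)^{N-1}$, where $\pi$ is its probability of being joined to a given other node. By Jensen's inequality, the expected fraction of isolated nodes is at least $e^{-2m}-o(1)$. PA has no isolated nodes, a contradiction. This applies in particular to the static model of [19].

## Clustered hyperbolic networks as preferential attachment on an expanding sphere

The obstruction just found fades as $m$ grows, and the relative fluctuations of the marks vanish as well. This allows a duality with ordinary hyperbolic networks, which have neither marks nor fixed out-degrees. Fix

$$\alpha>1/2,\qquad D/2<\gamma<D\alpha,\qquad \beta=2\gamma/D>1,\qquad\sigma=\gamma/(D\alpha)<1.$$

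Constants in this section depend only on $D,\alpha,\gamma$.

The static model (SH) has the same positions as MH. Each pair is joined independently with probability

$$1-\exp\!\big(-e^{-\gamma(d-R)}\big).\tag{12}$$

This is an integrable function of $\chi=e^{D(d-R)/2}$. The model thus belongs to the clustered class of [2], which is excluded from the duality of [19].

On the growing side, take $a=m(1-\sigma)/\sigma$ and

$$f_t\propto\max(h,\rho_t)^{-2\gamma},\qquad \rho_t^D=\frac\ell N\Big(\frac tN\Big)^{-\omega},\qquad\omega=\frac{2\sigma-1}{\beta-1},\qquad\ell=\frac m{\log m}.$$

This is a fixed function of the chord length on a sphere of radius $1/(2\rho_t)$. The sphere expands when $\sigma>1/2$, which holds whenever $\alpha\le1$, although the proof does not need this. For $\alpha=1$ we have $\rho_t^D=\ell/t$, so the sphere expands at constant node density.

Let $\mathrm{PA}^*$ be the final network with multiple links merged. Define $v$ by $\mathbb P(\vartheta/2\le y)\sim vy^D$ as $y\to0$. The radius $R$ is fixed by

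$$Ne^{-DR/2}=n,\qquad n^\beta=\frac{(1-\sigma)(\beta-1)}{v\beta}\,m\,\ell^{\beta-1}.\tag{13}$$

Note that $m/n\le C\log m$, and that $\ell/n\to0$ as $m\to\infty$.

**Theorem 4.** *As $N\to\infty$, the expected mean degree of SH tends to $nv\,\Gamma(1-1/\beta)(1-\sigma/\beta)^{-2}$, and*

$$\lim_{m\to\infty}\ \limsup_{N\to\infty}\ \frac{\mathbb E\,\mathrm{dist}(\mathrm{PA}^*,\mathrm{SH})}{nN}=0.\tag{14}$$

*For all large $m$ and then all large $N$, the expected average local clustering coefficient of each network exceeds a positive constant independent of $m$.*

*Proof.* We write $o(\cdot)$ for the order of limits in (14).

*Step 1: passing to SW.* Normalise $\langle f_t\rangle=1$ and take $M_t=\max f_t\le1+C\rho_t^{-D}$. Then

$$\varepsilon_t\le1/t+C(t/N)^{\omega-1}/\ell .$$

Choose $0<\kappa\le(1-\sigma)/2$ with $\sigma+\kappa|\omega-1|<1$. Since $\eta_t\le\varepsilon_t^\kappa$, we get $\limsup_N\Delta_N\le C\ell^{-\kappa}$. By Theorem 2, PA and SW differ by $o(nN)$ links in expectation.

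*Step 2: removing the marks and the fixed out-degree.* In SW, replace each out-degree by an independent Poisson variable of mean $m$. This changes at most $\sqrt m$ links per node on average. Given the hidden variables, the link multiplicities are now independent Poisson variables with means

$$\frac{W_j}{aY_t}\lambda_{tj},\qquad \lambda_{tj}=\frac{m\,j^{-\sigma}f_{tj}}{H_{t-1}}.$$

Two Poisson variables can be coupled with expected absolute difference equal to the difference of their means. Changing the means to $\lambda_{tj}$ therefore costs, for node $t$, at most

$$m\,\mathbb E|Y_t-1|+m\,\mathbb E|W/a-1|\le Cm\eta_t+ma^{-1/2}.$$

The total cost is again $o(nN)$. Merging multiple links does not increase the distance, and leaves independent links with probabilities $1-e^{-\lambda_{tj}}$.

*Step 3: comparison with (12).* Put $u=t/N$, $u'=j/N$ and $z=N(\vartheta_{tj}/2)^D/n$. The density of $z$, multiplied by $N/n$, is bounded and converges pointwise to $v$. Also

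$$\big\langle\max(h,\rho)^{-D\beta}\big\rangle\sim\frac{v\beta}{\beta-1}\,\rho^{D(1-\beta)}\qquad(\rho\to0),$$

and a lower bound of the same order holds for all $\rho\le1$.

Let $N\to\infty$ at fixed $m,u,u',z$. By the Glivenko–Cantelli theorem, $\max_j|U_j-j/N|\to0$ in probability. Equations (11) and (13) give

$$\lambda_{tj}\to(uu')^{-\sigma}\max\Big(z,\frac\ell nu^{-\omega}\Big)^{-\beta},\qquad
e^{-\gamma(d_{tj}-R)}\to(uu')^{-\sigma}z^{-\beta}.\tag{15}$$

Here $\psi_{tj}\to1$ because $e^{-r_j}/\vartheta_{tj}$ is of order $e^{-R/2}$.

For all $N$, the two quantities in (15) are bounded by $C(uu')^{-\sigma}z^{-\beta}$ and $C(U_tU_j)^{-\sigma}z^{-\beta}$, respectively. The first bound also holds when $\rho_t>1$, since then $f_t=1$. The $z$-integrals of the two connection probabilities are thus at most $C(uu')^{-\sigma/\beta}$ and $C(U_tU_j)^{-\sigma/\beta}$. For a uniformly chosen pair of nodes, both are bounded in $L^q$ for $1<q<\beta/\sigma$. We may therefore take the limit inside the integral over $z$ and the average over pairs.

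For SH, the identity $\int_0^\infty(1-e^{-xz^{-\beta}})\,dz=x^{1/\beta}\Gamma(1-1/\beta)$ gives the stated mean degree. The two limits in (15) differ only for $z<(\ell/n)u^{-\omega}$. Coupling the links pair by pair, the limiting expected distance divided by $nN$ is at most

$$C\int_0^1\!\!\int_0^1\min\Big\{\frac\ell nu^{-\omega},\ (uu')^{-\sigma/\beta}\Big\}\,du\,du'.$$

This tends to zero as $m\to\infty$ by dominated convergence, which proves (14).

*Step 4: clustering.* Call a pair close if $z\le1$, and call a triangle short if its three pairs are close. By (10) and (13), a close pair has $e^{d-R}\le3$, so its probability (12) is bounded below. Hence SH has at least $c_1Nn^2$ short triangles in expectation, for some $c_1>0$.

Let $\nu_i$ be the number of nodes close to $i$. It is binomial with mean at most $Cn$, so $\mathbb E\nu_i^4\le Cn^4$. Let $\delta_i\le\nu_i$ count the close links at $i$ that are present in SH but absent from $\mathrm{PA}^*$. By (14), the expected number of short triangles lost is at most

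$$\mathbb E\sum_i\nu_i\delta_i\le\Big(\mathbb E\sum_i\nu_i^3\Big)^{1/2}\Big(\mathbb E\sum_i\delta_i\Big)^{1/2}=o(Nn^2).$$

In either network, choose a node $i$ uniformly. Let $k_i$ be its degree and $S_i\le\nu_i^2$ its number of short triangles. Then $\mathbb ES_i\ge c_1n^2$ and $\mathbb Ek_i\le Cn$. The Cauchy–Schwarz and Markov inequalities give

$$\mathbb E\,S_i\mathbf 1\{k_i>Ln\}\le Cn^2L^{-1/2}\le c_1n^2/2$$

for a sufficiently large constant $L$. When $k_i\le Ln$, the local clustering coefficient is at least $2S_i/(Ln)^2$. Its mean is therefore at least $c_1/L^2$. ∎

By (15), the mean degree in SH of a node with $U=u$ is proportional to $u^{-1/(2\alpha)}$. Expected degrees thus follow the usual power law with exponent $1+2\alpha$, and every exponent above 2 is covered.

## Conclusions

Spatial preferential attachment has an exact static dual for every connection function and every size. For $\gamma\le D/2$, this dual agrees with a marked hyperbolic network on all but a vanishing fraction of links. The Gamma marks carry the degree fluctuations that the mean-field argument of [19] discards.

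Any quantity that is stable under changing $o(N)$ links can be transferred between the two sides. For example, each link changes the logarithm of the Ising partition function by a bounded amount, so the free energies per node agree asymptotically at every positive temperature. Quantities governed by a few hubs, such as the maximum degree, are preserved by the exact dual, but Theorem 3 makes no claim about them.

We do not expect Theorem 3 to extend beyond $\gamma=D/2$. In the analogous model on a compact convex domain with $m=a=1$, the degree tail for $\gamma>D/2$ is bounded by a stretched exponential [7]. The error exponents found here are not claimed to be optimal.

Expanding spaces do lead to a duality with finite clustering, as proposed in [19]. Theorem 4 establishes it when the mean degree tends to infinity after the network size, with multiple links counted during growth and merged afterwards. We leave open whether a clustered dual with purely pairwise connection rules can have vanishing error at fixed mean degree.
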